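\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\holim}{holim}

\title{Nilpotent Finite Complexes are\\
Iterated Homotopy Limits of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Strom's theorem on the spherical resolvability
of a nilpotent finite complex $K$. The proof iterates the passage from a
pair $(K,L)$ to the homotopy fiber of $K/L\to\Sigma L$. It gives more
than the original statement: $K$ itself, and not just $\Omega K$, is
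obtained from spheres by homotopy limits, with no extensions by
fibrations. The characterization of Miller spaces by maps into spheres
follows at once.
\end{abstract}

\noindent\textbf{AMS Classification numbers}\quad
Primary: 55Q05; Secondary: 55P35, 55P60

\section*{Discussion of Results}

Miller's solution of the Sullivan conjecture \cite{Miller} says that the
pointed mapping space $\map_*(B\ZZ/p,K)$ is weakly contractible when $K$
is a finite-dimensional complex. Strom \cite{S1} calls a CW complex $X$
a \textbf{Miller space} if $\map_*(X,K)\sim *$ for all nilpotent finite
complexes $K$, and he proves that it is enough to test this on spheres.
Behind his result is a structure theorem, which assembles finite
complexes by operations that $\map_*(X,-)$ respects. This note gives a
simpler proof of that theorem.

For spectra the matter is easy: if $L\subseteq K$, then $K$ is the fiber
of $K/L\to\Sigma L$, and one inducts on the number of cells. For spaces
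this fiber is larger than $K$. We will see that the induction works
anyway, because the construction of the fiber can be iterated, and a
nilpotent $K$ is a retract of the homotopy limit of the iterates.

We use the terminology of \cite{S1}. Everything is pointed, and $\sim$
denotes weak equivalence. A \textbf{resolving class} is a nonempty class
of spaces closed under weak equivalences and homotopy limits. Such a
class contains $*$ and is closed under products, homotopy fibers and
$\Omega$. It is \textbf{strong} if it contains the total space of each
fibration whose base and fiber it contains.

Write $\cF$ for the spaces weakly equivalent to a wedge of spheres with
finitely many summands in each dimension, and $\Sigma\cF$ for the
simply-connected ones; the empty wedge $*$ is allowed. The
\textbf{cone length} $\cl_\cF(K)$ is at most $n$ if there are cofiber
sequences $S_i\to K_i\to K_{i+1}$ for $0\le i<n$, with $S_i\in\cF$,
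$K_0\sim *$ and $K_n\sim K$. It is finite for every connected finite
complex. The spheres generate a resolving class $\cS$ and a strong
resolving class $\overline\cS$, and $\Sigma\cF$ generates a strong
resolving class $\cS^\vee$.

Strom's theorem \cite[Theorem 1]{S1} asserts that a nilpotent space $K$
with $\cl_\cF(K)=n<\infty$ satisfies
\[
\text{(a)}\ \ K\in\cS^\vee,\qquad
\text{(b)}\ \ \Omega K\in\overline\cS,\qquad
\text{(c)}\ \ \Omega^nK\in\cS .
\]
We prove one statement that contains all three.

\begin{thm}\label{thm:main}
Let $\cR$ be a resolving class with $\Omega S^m\in\cR$ for all $m\ge2$.
Then $\cR$ contains every nilpotent space $K$ with $\cl_\cF(K)<\infty$.
\end{thm}

Each of $\cS^\vee$, $\overline\cS$ and $\cS$ contains the
simply-connected spheres and is closed under $\Omega$. By
Theorem~\ref{thm:main}, each therefore contains $\Omega^kK$ for all
$k\ge0$. This gives (a), (b) and (c), as well as the stronger conclusion
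$K\in\cS$, which appears to be new.

The applications improve correspondingly. The next result includes both
parts of \cite[Theorem 2]{S1}, and its corollary is Strom's criterion in
the form given in the journal version of \cite{S1}.

\begin{thm}\label{thm:functor}
Let $\cR$ be a resolving class, and let $\Phi$ be a functor that
preserves weak equivalences and homotopy limits. Suppose that
$\Phi(S^m)\in\cR$ for all large $m$. Then $\Phi(\Omega^kK)\in\cR$
whenever $k\ge0$ and $K$ is nilpotent with $\cl_\cF(K)<\infty$.
\end{thm}

\begin{cor}\label{cor:miller}
Let $X$ be a CW complex with $\map_*(X,S^m)\sim *$ for all large $m$.
Then $\map_*(X,K)\sim *$ whenever $K$ is nilpotent with
$\cl_\cF(K)<\infty$.
\end{cor}

The proof in \cite{S1} rests on Hopkins' theorem \cite{Hopkins}, which
recovers a nilpotent space from wedges of copies of its suspension. Each
inductive step applies that theorem three times, identifies the
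suspension of a homotopy fiber by Puppe's theorem, and ends with an
extension by a fibration. Part (c) takes a second induction, and the
application to Miller spaces takes a further tower argument due to
Dwyer. The streamlined account in \cite[\S2]{S2}, for simply-connected
spaces, follows the same plan and obtains the desuspension step from the
$n$-ad Blakers--Massey theorem.

None of these steps occurs below. We keep the James splitting and the
Hilton--Milnor theorem, both of which \cite{S1} also uses. The other
inputs are Milnor's free group model of $\Omega\Sigma$ and the textbook
fact that nilpotent spaces are $\ZZ$-complete. There is one construction
and one induction. We never have to prove that our resolution converges,
since a retraction suffices and abelianization supplies one.

\medskip
\noindent\textit{Acknowledgements}\ \
The idea of inducting on cone length, with the James splitting to keep
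the length from growing, is Strom's. The space $K\cdot FL$ used below is
the free group version of Gray's relative James construction, and
Proposition~\ref{prop:fiber} is a simplicial form of Gray's description
of the fiber of a pinch map \cite{Gray}. When $L=K$, our resolution is
the loop-suspension resolution studied by Hopkins and Bousfield; see
\cite{Hopkins} and \cite[7.9, 9.8]{Bousfield}. The argument for closure
under retracts is standard. What this note adds is the use of Gray's
construction as a monad on pairs, whose iterates carry the induction.

\section{Proof of Theorem \ref{thm:main}}

In this section spaces are pointed simplicial sets. Loop spaces and
homotopy limits are formed after functorial fibrant replacement.

For a space $X$, let $FX$ and $\ZZ X$ be the degreewise free group and
free abelian group on $X$, with the basepoint set equal to the identity.
Both $F$ and $\ZZ$ are monads on spaces, and abelianization $F\to\ZZ$ is
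a map of monads. Any monad $M$ gives a coaugmented cosimplicial object
$X\to M^{\bullet+1}X$, naturally in $M$. Its term in degree $s$ is
$M^{s+1}X$, and its operators come from the unit and the multiplication.
We quote four classical facts.

\begin{enumerate}
\item[(A)] (Milnor \cite{Milnor}; see \cite[V.6]{GJ}.)
The classifying space $\overline WFX$ is weakly equivalent to
$\Sigma X$. Hence $FX\sim\Omega\Sigma X$.

\item[(B)] (James \cite{James}; see also \cite{Milnor}.)
If $X$ is connected, then
$\Sigma\Omega\Sigma X\sim\bigvee_{k\ge1}\Sigma X^{\wedge k}$.

\item[(C)] (Hilton--Milnor \cite{Hilton,Milnor}.)
If $W\in\cF$ is $c$-connected with $c\ge1$, then
$\Omega W\sim\prod_\alpha\Omega S^{m_\alpha}$ with all $m_\alpha>c$.
(Each dimension occurs finitely often, so the weak product in the usual
statement is weakly equivalent to the product.)

\item[(D)] (Bousfield--Kan \cite[III.5 and XI.4.4]{BK}.)
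If $K$ is connected and nilpotent, then
$K\to\holim_\Delta\ZZ^{\bullet+1}K$ is a weak equivalence.
\end{enumerate}

Given a pair of spaces $L\subseteq K$, regard $K$ and $FL$ as subspaces
of $FK$ and define, degreewise,
\[
K\cdot FL=\{\,xg\mid x\in K,\ g\in FL\,\}\subseteq FK .
\]
This subspace contains both $K$ and $FL$. Thus
\[
T(K,L)=(K\cdot FL,\ FL)
\]
is a functor from pairs to pairs. We write $(E_s,L_s)=T^s(K,L)$ for
$s\ge0$. Throughout, $A/B$ means $A$ with the subspace $B$ collapsed to
a point, and $X_+$ is $X$ with a disjoint basepoint.

\begin{prop}\label{prop:fiber}
For every pair $(K,L)$ and every $s\ge0$,
\begin{enumerate}
\item[\rm(i)] $E_{s+1}$ is weakly equivalent to the homotopy fiber of a
map $E_s/L_s\to\Sigma L_s$, and
\item[\rm(ii)] $E_{s+1}/L_{s+1}\cong(E_s/L_s)\wedge(L_{s+1})_+$.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to treat $s=0$. In each degree, $E_1=K\cdot FL$ is the
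union of $FL$ and the cosets $xFL$ with $x\in K\setminus L$. These
cosets are all distinct, because the homomorphism $FK\to F(K/L)$ sends
$FL$ to $1$ and $xFL$ to the generator $x$.

Hence the simplicial group $FL$ acts freely on $E_1$ with orbit space
$K/L$. Like every principal bundle, $E_1\to K/L$ is pulled back from the
universal one, which is a fibration with contractible total space
\cite[V.2--V.4]{GJ}. So $E_1$ is the homotopy fiber of a map
$K/L\to\overline WFL$, and (A) gives (i).

The multiplication $K\times FL\to E_1$ carries $L\times FL$ onto $FL$,
and by the first paragraph it is a bijection between the complements of
these subspaces. So $E_1/FL\cong(K\times FL)/(L\times FL)$, which
is (ii).
\end{proof}

\begin{prop}\label{prop:retract}
Let $\cR$ be a resolving class, and let $(K,L)$ be a pair with $K$
connected and nilpotent. If $E_s\in\cR$ for all $s\ge1$, then $K\in\cR$.
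\end{prop}

\begin{proof}
We first check that $T$ is a submonad of the monad
$(K,L)\mapsto(FK,FL)$ on pairs. The unit lands in $T(K,L)$. The
multiplication $\mu\colon FFK\to FK$ is the homomorphism that sends each
generator $[y]$ to $y$, and it carries $FFL$ into $FL$. A simplex of
$E_2$ has the form $[y]w$ with $y\in K\cdot FL$ and $w\in FFL$, and
\[
\mu([y]w)=y\,\mu(w)\in K\cdot FL .
\]
So $\mu$ carries $T^2(K,L)$ into $T(K,L)$, as required.

It follows that the spaces $E_{s+1}$ form a cosimplicial subspace of
$F^{\bullet+1}K$, and that the coaugmentation in (D) factors as
\[
K\longrightarrow E_{\bullet+1}\ \subseteq\ F^{\bullet+1}K
\longrightarrow\ZZ^{\bullet+1}K .
\]
The weak equivalence in (D) therefore factors through
$Y=\holim_\Delta E_{\bullet+1}$, which lies in $\cR$. After geometric
realization we obtain maps $i\colon K\to Y$ and $r\colon Y\to K$ with
$ri\simeq\mathrm{id}$. Consider the tower
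\[
K\xleftarrow{\ r\ }Y\xleftarrow{\ i\ }K\xleftarrow{\ r\ }Y
\xleftarrow{\ i\ }\cdots .
\]
The copies of $Y$ are cofinal, so its homotopy limit is in $\cR$. The
copies of $K$ are also cofinal, and the maps between them are
equivalences, so the homotopy limit is weakly equivalent to $K$.
\end{proof}

Call a space $X$ \textbf{split} if it is connected and
$\Sigma X\in\Sigma\cF$. Every connected member of $\cF$ is split.

\begin{lem}\label{lem:split}
If $X$ is split and $W\in\Sigma\cF$, then $W\wedge X_+\in\Sigma\cF$ and
$FX$ is split.
\end{lem}

\begin{proof}
Write $W\sim\Sigma V$ with $V\in\cF$ connected. Then both
\[
W\wedge X_+\sim V\wedge(S^1\vee\Sigma X)
\qquad\text{and}\qquad
W\wedge X\sim V\wedge\Sigma X
\]
are smash products of two connected members of $\cF$, so they lie in
$\Sigma\cF$. The second formula shows inductively that
$\Sigma X^{\wedge k}\in\Sigma\cF$ for all $k\ge1$. This space is
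$k$-connected, so the wedge in (B) has finite type, and
$\Sigma FX\in\Sigma\cF$ by (A). Finally, $FX$ is connected because
$\Sigma X$ is simply-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC_n$ be the class of spaces $Q$ that have a filtration
\[
*=Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_n=Q
\qquad\text{with all } Q_i/Q_{i-1}\in\Sigma\cF .
\]
Such a $Q$ is simply-connected, by van Kampen's theorem. If $X$ is
split, then Lemma~\ref{lem:split} and the filtration by the subspaces
$Q_i\wedge X_+$ show that $Q\wedge X_+\in\cC_n$. We prove the following
by induction on $n$.

\medskip
\noindent\textsc{Claim}\ \
\textit{If $K$ is connected and nilpotent, $L\subseteq K$ is split, and
$K/L\in\cC_n$, then $K\in\cR$.}
\medskip

Every $L_s=F^sL$ is split by Lemma~\ref{lem:split}, and so every
$E_s/L_s$ is in $\cC_n$ by Proposition~\ref{prop:fiber}(ii). By
Proposition~\ref{prop:retract}, we need only show that $E_{s+1}\in\cR$
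for all $s\ge0$.

If $n=0$, then $K=L$ and $E_{s+1}=FL_s\sim\Omega\Sigma L_s$. By (C) this
is a product of spaces $\Omega S^m$ with $m\ge2$, so it lies in $\cR$.

If $n\ge1$, the inductive hypothesis applies to the pair $(Q,Q_1)$ for
each $Q\in\cC_n$, since $Q_1$ is split and $Q/Q_1\in\cC_{n-1}$. Hence
$\Sigma\cF\subseteq\cC_n\subseteq\cR$. In particular $E_s/L_s$ and
$\Sigma L_s$ lie in $\cR$, and so does $E_{s+1}$ by
Proposition~\ref{prop:fiber}(i). This proves the Claim.

Now let $K$ be nilpotent with $\cl_\cF(K)=n<\infty$. As $*\in\cR$, we
may suppose $n\ge1$. By cellular approximation, we may take $K$ to be a
CW complex with subcomplexes $*=K_0\subseteq\cdots\subseteq K_n=K$,
where $K_{i+1}$ is the reduced mapping cone of a cellular map
$S_i\to K_i$ and $S_i$ is a finite type wedge of spheres. Then $K$ has
one vertex and finitely many $1$-cells. Let $L$ be the union of
$K_1=\Sigma S_0$ and the $1$-skeleton of $K$. It is a connected member
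of $\cF$, hence split. Filter $K/L$ by
\[
Q_i=(K_{i+1}\cup L)/L,\qquad 0\le i\le n-1 .
\]
Here $Q_0=*$, and for $i\ge1$ the quotient $Q_i/Q_{i-1}$ is $\Sigma S_i$
with its circle summands collapsed, which lies in $\Sigma\cF$. Passing
to singular complexes preserves these quotients up to weak equivalence.
So $K/L\in\cC_{n-1}$, and the Claim gives $K\in\cR$.
\end{proof}

\section{Proof of Theorem \ref{thm:functor} and
Corollary \ref{cor:miller}}

\begin{proof}[Proof of Theorem \ref{thm:functor}]
The spaces $Y$ with $\Phi(Y)\in\cR$ form a resolving class $\cM$, and
$\cM$ contains all spheres of large dimension. Suppose that $c\ge2$ and
that $S^m\in\cM$ for all $m>c$. Take $K=L=S^c$ in the construction of
Section~1. Each $L_s$ is split and $(c-1)$-connected, so by (C) the
space $E_{s+1}\sim\Omega\Sigma L_s$ is a product of spaces $\Omega S^m$
with $m>c$. Proposition~\ref{prop:retract} gives $S^c\in\cM$.

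By downward induction, $\cM$ contains $S^m$ for all $m\ge2$. Since $\cM$
is closed under $\Omega$, Theorem~\ref{thm:main} shows that it contains
$K$, and hence $\Omega^kK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:miller}]
Apply Theorem~\ref{thm:functor} with $\Phi=\map_*(X,-)$, taking for
$\cR$ the class of weakly contractible spaces.
\end{proof}

\end{document}
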